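# Sharp Error Bounds for Steady-state Approximations of a Discrete-time Queue in Hospital Inpatient Flow Management

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete-time many-server queue that models the midnight census of a hospital. Feng and Shi proposed a state-dependent diffusion approximation for its stationary distribution and bounded the error in certain asymptotic regimes. We show that the Wasserstein error of their approximation has exact order $\mu+R^{-1/2}$, where $\mu$ is the service rate and $R\ge1$ is the offered load. The upper and lower bounds hold with absolute constants for every stable system. In particular, the approximation converges if and only if $\mu\to0$ and $R\to\infty$, whatever the load condition. We also prove that the Erlang-C distribution, with its queue thinned by the factor $1-\mu/2$, has the smaller error $O(\mu^2+\mu/R)$.

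## 1. Introduction

We consider a discrete-time queue with $N$ servers, Poisson arrivals and geometric service times. Its customer count is the Markov chain
$$X_{k+1}=X_k+A_k-D_k,\qquad k=0,1,\dots. \tag{1.1}$$
The arrivals $A_k$ are i.i.d. Poisson with mean $\Lambda$. Given the past, $D_k$ is binomial with parameters $(X_k\wedge N,\mu)$ and independent of $A_k$. With $R=\Lambda/\mu$, our only assumptions are
$$0<\mu<1,\qquad 1\le R<N. \tag{1.2}$$
The chain then has a unique stationary distribution $\pi$ [9]. Let $X_\infty$ have law $\pi$. A tilde denotes the scaling $\tilde X_\infty=(X_\infty-R)/\sqrt R$.

### 1.1. Results summary

Throughout the paper,
$$\delta=R^{-1/2},\qquad b=N-R,\qquad \beta=\delta b,\qquad \kappa=1-\mu/2,\qquad \bar x=x\wedge\beta .$$
The approximation $Y_\infty$ of Feng and Shi [10] has the stationary law of the diffusion with drift $-\mu\bar x$ and diffusion coefficient $2\mu v(x)$, where
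$$v(x)=\tfrac12\big(2-\mu+\delta(1-\mu)\hat x+\mu\hat x^2\big),\qquad \hat x=\bar x\vee(-\sqrt R).$$
With $S$ a normalizing constant, its density is
$$p(x)=\frac{q(x)}{S\,v(x)},\qquad q(x)=\exp\Big(-\int_0^x\frac{\bar y}{v(y)}\,dy\Big). \tag{1.3}$$
Errors are measured by $d_W(U,V)=\sup_h|\mathbb Eh(U)-\mathbb Eh(V)|$, the supremum being over 1-Lipschitz $h$.

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for all parameters satisfying (1.2),*
$$c\,\big(\mu+R^{-1/2}\big)\le d_W(\tilde X_\infty,Y_\infty)\le C\,\big(\mu+R^{-1/2}\big).$$

The proof passes through a second approximation. Let $X^C$ be the steady-state count in the Erlang-C ($M/M/N$) queue with offered load $R$. Obtain $X^*$ from $X^C$ by retaining each waiting customer independently with probability $\kappa$. Put
$$p_N=\mathbb P(X^C=N),\qquad r=\frac{\kappa R}{\kappa R+b}.$$
The law $\pi^*$ of $X^*$ equals $\pi_-$ on $\{n<N\}$ and $\pi_+$ on $\{n\ge N\}$, where
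$$\pi_-(n)=p_N\frac{N!}{n!}R^{n-N},\qquad \pi_+(n)=p_N\frac{N}{N-\mu R/2}\,r^{\,n-N}. \tag{1.4}$$
We use these formulas for all $n\in\mathbb Z$, with $\pi_-(n)=0$ for $n<0$.

**Theorem 2.** *There is an absolute constant $C$ such that, for all parameters satisfying (1.2),*
$$d_W(\tilde X_\infty,\tilde X^*)\le C\mu\,\big(\mu+R^{-1}\big).$$

### 1.2. Main contributions

- **The optimal rate at every load.** Suppose $\mu=\gamma R^{-s}$ and $N-R=\beta_0R^\alpha$. The bounds in [10] are $O(R^{-s/2})$ for $s\in[1/2,1)$, $\alpha\in[1/2,1]$, and $O(R^{-1/2})$ for $s\ge1$, $\alpha\in[0,1]$. Theorem 1 gives the exact order $R^{-\min(s,1/2)}$ for every $s\ge0$ and every load.

- **The cutoff for convergence.** Feng and Shi ask how large $s$ must be for convergence in each regime. The answer is $s>0$ in all regimes. This includes the non-degenerate slowdown regime $\alpha=0$, where their experiments suggested failure at $s=1/2$.

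- **A more accurate approximation.** The bound in Theorem 2 is smaller than the error of $Y_\infty$ by at least a factor of order $\mu$. For the expected queue length it gives
$$\big|\mathbb E(X_\infty-N)^+-\kappa\,\mathbb E(X^C-N)^+\big|\le C\mu\big(\mu\sqrt R+1/\sqrt R\big).$$

Section 2 derives the theorems from five lemmas, which are proved in Section 3 and Appendix A. Section 4 gives a numerical illustration and Section 5 concludes.

### 1.3. Motivation of the discrete queue

In the hospital model of Dai and Shi [9], servers are beds, one epoch is a day, and $X_k$ is the midnight census. The mean length of stay $1/\mu$ does not grow with the size of the hospital, and utilization varies widely between wards. It is therefore useful to have bounds that assume no relation among $\mu$, $R$ and $N$.

### 1.4. Literature review

Dai and Shi [9] bounded the error of a constant-coefficient approximation in the Halfin–Whitt regime. The closest work is [10], whose bounds are, to our knowledge, the best previously proved for this queue. Braverman, Dai and Feng [5] obtained bounds uniform in the load for the Erlang-C queue, and we use their Theorem 1. Braverman, Dai and Fang [4] derived higher-order diffusion approximations. They prove error bounds for the Erlang-C queue and study the present model numerically. Janssen, van Leeuwaarden and Zwart [11] give expansions for the $M/D/N$ queue, which corresponds to $\mu=1$.

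The form of $\pi^*$ is not new. A geometric service time has squared coefficient of variation $1-\mu$, so $\kappa$ is the Lee–Longton factor [13]. Erlang probabilities joined to a modified geometric tail are a known heuristic for $M/G/N$ queues; see Kimura [12]. Our contribution there is the error bound.

We work with the Poisson equation of the chain rather than that of the diffusion, as in Barbour [1] and Braverman [3]. Identity (2.1) is a discrete-time analogue of the intertwining relations of Chafaï and Joulin [6], which Cloez and Delplancke [8] applied to Stein factors. Inequality (3.3) adapts Bismut's integration by parts [2].

## 2. Proof of Theorems 1 and 2

The letters $c,C$ denote positive absolute constants that may change from line to line. We write $f\lesssim g$ for $f\le C(1+\beta)^Cg$. The variable $\xi$ is standard normal, with density $\phi$, distribution function $\Phi$ and tail $\bar\Phi$. The variable $\Pi$ is Poisson with mean $R$.

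Let $J_n=A-D$, where $A\sim\mathrm{Poisson}(\Lambda)$ and $D\sim\mathrm{Bin}(n,\mu)$ are independent, and let $J=J_N$. The transition operator of the chain is $Pf(x)=\mathbb Ef(x+J_{x\wedge N})$. Put
$$\nabla f(x)=f(x+1)-f(x),\qquad \theta(x)=1-\mu\mathbf 1_{\{x<N\}}.$$
An extra customer added at state $x$ survives one step with probability $\theta(x)$. Hence
$$\nabla Pf=\theta\,P\nabla f. \tag{2.1}$$
Define
$$T(x)=\sum_{j\ge0}(\theta P)^j1(x)=\mathbb E_x\sum_{j\ge0}\prod_{i<j}\theta(X_i),\qquad \tau=\frac1{\mu(\beta\wedge1)}.$$
For a law $\nu$ on $\mathbb Z_+$ with finite second moment, define its *residual* by
$$e_\nu(x)=\mathbb P_\nu(X_1>x)-\mathbb P_\nu(X_0>x),\qquad x\ge0 .$$

**Lemma 1.** *The function $T$ is nondecreasing and $T(x)\le C\tau(1+\delta(x-N)^+)$. If $|\nabla h|\le1$, then $u=\sum_{j\ge0}(\theta P)^j\nabla h$ satisfies $|u|\le T$ and*
$$\pi(h)-\nu(h)=\sum_{x\ge0}e_\nu(x)u(x). \tag{2.2}$$

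Let $\ell=1+\sqrt\Lambda$ and $W(y)=(1+|y|/\ell)^4$. The next two lemmas show that $u$ is nearly affine around $N$, and that the residual of $\pi^*$ is small and annihilates affine functions.

**Lemma 2** (Gradient bound). *For $u$ as in Lemma 1, there is an affine function $\chi$ with*
$$|u(x)-\chi(x)|\lesssim\tau\min\big\{(\mu+\delta^2)W(x-N),\ 1+\delta|x-N|\big\},\qquad x\ge0.$$

**Lemma 3** (Residual bound). *Let $e=e_{\pi^*}$. Then $\sum_xe(x)=\sum_xxe(x)=0$, and $e=e_1+e_2$ with*
$$\sum_x|e_1(x)|W(x-N)\lesssim p_N\mu\Lambda,\qquad \sum_x|e_2(x)|(1+\delta|x-N|)\lesssim p_N\mu^2\Lambda\delta .$$
*Moreover, $\tau p_N\le C\delta e^{-\beta}/\mu$.*

*Proof of Theorem 2.* Let $|\nabla h|\le1$. By Lemmas 1–3,
$$|\pi(h)-\pi^*(h)|=\Big|\sum_xe(x)\big(u(x)-\chi(x)\big)\Big|\lesssim\tau p_N\mu\Lambda(\mu+\delta^2)\le Ce^{-\beta}\delta\Lambda(\mu+\delta^2).$$
The factor $e^{-\beta}$ absorbs the powers of $1+\beta$. Multiply by $\delta$ and use $\delta^2\Lambda=\mu$. ∎

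To reach $Y_\infty$, let $v_0(x)=1$ for $x<\beta$ and $v_0(x)=\kappa$ for $x\ge\beta$. Let $Y^*$ have the density (1.3) with $v_0$ in place of $v$.

**Lemma 4.** *We have*

(a) $d_W(\tilde X^*,Y^*)\le C\delta$;

(b) $d_W(Y^*,Y_\infty)\le C(\mu+\delta)$;

(c) $d_W(\tilde X_\infty,Y_\infty)\ge c\delta$.

Theorem 2 and part (a) give
$$d_W(\tilde X_\infty,Y^*)\le C(\mu^2+\delta). \tag{2.3}$$

**Lemma 5.** *Consider a sequence of systems with $\delta/\mu\to0$, $\mu\to\mu_*\in[0,1]$ and $\beta\to\beta_*\in[0,\infty]$. Then $\liminf d_W(\tilde X_\infty,Y_\infty)/\mu>0$.*

*Proof of Theorem 1.* The upper bound follows from (2.3) and Lemma 4(b). If the lower bound failed, then $d_W(\tilde X_\infty,Y_\infty)/(\mu+\delta)\to0$ along some sequence. Lemma 4(c) forces $\delta/\mu\to0$. A subsequence along which $\mu$ and $\beta$ converge then contradicts Lemma 5. ∎

## 3. Proof of Lemmas 1–5

We first record two computations. With $Q=(x-N)^+$ and $I=(N-x)^+$,
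$$\mathbb E_x(X_1-N)^2-(x-N)^2=\mu\big[-2bQ-2I(I-b)+\mu(I-b)^2+R+(1-\mu)(N-I)\big]. \tag{3.1}$$
By the Foster–Lyapunov criterion, $\pi$ therefore has a finite mean. Also, when $\beta\le1$,
$$\log\mathbb Ee^{s\delta J}\le\Lambda(e^{s\delta}-1)+N\mu(e^{-s\delta}-1)\le C\mu,\qquad |s|\le3. \tag{3.2}$$

### 3.1. Proof of Lemma 1

By (2.1), $P$ preserves nondecreasing functions. Since $\theta$ is positive and nondecreasing, $T$ is nondecreasing.

Suppose first that $\beta\le1$. We construct $V\ge0$ with $V\ge1+\theta PV$, which implies $T\le V$. Write $y=\delta(x-N)$ and $\Delta=\delta J_{x\wedge N}$. Then $\mathbb E\Delta=\mu(y^--\beta)$ and $\operatorname{Var}\Delta\le3\mu$.

Let $g_0(y)=y-e^{-y}$ and $L\ge1$. Choose a nondecreasing $C^2$ function $g$ that equals $g_0$ on $[-L,\infty)$ and is constant on $(-\infty,-L-1]$. Then $g(y)-g_0(y)\le2e^{-y}\mathbf 1_{\{y<-L\}}$.

Let $y\ge0$. Jensen's inequality, applied to the departures, gives $\mathbb Ee^{-\Delta}\ge\exp(\Lambda(e^{-\delta}-1+\delta))\ge1+\mu/3$. By (3.2), $\mathbb E\Delta^2e^{-\Delta}\le C\,\mathbb E(\cosh2\Delta-1)\le C\mu$. Hence
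$$g(y)-\mathbb Eg(y+\Delta)\ge\mu\beta+e^{-y}\big(\mathbb Ee^{-\Delta}-1-2L^{-2}\mathbb E\Delta^2e^{-\Delta}\big)\ge\mu\beta,$$
once $L$ is fixed as a large absolute constant.

For $y<0$, Taylor expansion about the mean gives
$$\mathbb Eg(y+\Delta)\le g((1-\mu)y)+C\mu\le g(y)+C\mu .$$
For the last step, note that $g$ is bounded on $(-\infty,0]$, and that for $\mu\le1/2$ the two values of $g$ agree unless $|y|\le2(L+1)$. Thus $V(x)=\tau(g(y)+B)$ works for a large absolute constant $B$.

If $\beta>1$, increase $R$ to the value $R'$ with $N-R'=\sqrt{R'}$, keeping $\mu$ and $N$ fixed. This increases the chain stochastically, and hence increases $T$. The bound already proved then applies.

Finally, (2.1) gives
$$\nu P^{j+1}h-\nu P^jh=\sum_xe_\nu(x)\,(\theta P)^j\nabla h(x).$$
The function $|\nabla P^jh|\le(\theta P)^j1$ is at most 1 and tends to zero pointwise. Since $\nu$ and $\pi$ have finite means, $\nu P^jh-\pi(h)\to0$. Summing over $j$ proves (2.2). ∎

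### 3.2. Proof of Lemma 2

Put $w(x)=1+\beta+\delta|x-N|$ and $m=\lceil1/\mu\rceil$. We repeatedly use the Poisson identity $\mathbb E[f(A)(A-\Lambda)]=\Lambda\,\mathbb E\nabla f(A)$.

**Step 1: first differences.** For $f$ of polynomial growth and $0\le i<j$, the Poisson identity and (2.1) give
$$\mathbb E_x\Big[f(X_j)(A_i-\Lambda)\prod_{l\le i}\theta(X_l)\Big]=\Lambda(\theta P)^{i+1}\nabla P^{j-i-1}f(x)=\Lambda\nabla P^jf(x).$$
The factors multiplying $f(X_j)$ are martingale differences with variance at most $\Lambda$. Summing over $i$ and applying the Cauchy–Schwarz inequality yields
$$|\nabla P^jf(x)|\le(j\Lambda)^{-1/2}\big(\mathbb E_xf(X_j)^2\big)^{1/2}. \tag{3.3}$$

Let $u_1=Pu$ and $\psi=u-u_1=\nabla h-\mu\mathbf 1_{\{x<N\}}Pu$. For $x<N$ we have $|Pu(x)|\le PT(N)\le T(N)$. Hence $|\psi|\le C\mu\tau$.

Iterating $\mathbb E_x(X_1-R)^2\le(x-R)^2+\mu(R+N)$ shows that $\mathbb E_xT(X_m)^2\le C\tau^2w(x)^2$. Applying (3.3) to $u_1=\sum_{j=1}^{m-1}P^j\psi+P^mu$, we obtain
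$$|u_1|\le C\tau w,\qquad |\nabla u_1|\le C\delta\tau w. \tag{3.4}$$
Set $u_1(x)=u_1(0)$ for $x<0$, so that (3.4) holds on $\mathbb Z$.

**Step 2: comparison with a symmetric walk.** Let $H_tf(x)=\mathbb Ef(x+M_t)$, where $M_t$ is the difference of two independent $\mathrm{Poisson}(t\Lambda)$ variables. We claim that $\psi_0=u_1-H_1u_1$ satisfies
$$|\psi_0|\le C\mu\tau w^2\quad\text{on }\mathbb Z. \tag{3.5}$$

For $x<0$, use (3.4), the bounds $\mathbb E|M_1|\le\mathbb EM_1^2=2\Lambda$, and $\delta\Lambda=\mu\sqrt R\le\mu w(x)$.

For $x\ge0$ we have $\psi_0=P\psi+(P-H_1)u_1$. Put $Z=x\wedge N$ and, with independent terms,
$$K_t=A-\mathrm{Bin}(Z,\mu t)-\mathrm{Poisson}(\Lambda(1-t)),\qquad 0\le t\le1.$$
These jumps interpolate between $H_1$ and $P$. Let $K_t'$ be the same variable with $Z-1$ binomial trials. Then
$$\frac d{dt}\mathbb Eu_1(x+K_t)=\mu(R-Z)\,\mathbb E\nabla u_1(x+K_t-1)-Z\mu^2t\,\mathbb E\nabla^2u_1(x+K_t'-2).$$
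Here $|R-Z|\le\sqrt R\,w(x)$, and both shifted jumps have $L^2$ norm at most $C\sqrt R\,w(x)$. By (3.4), the first term is bounded by $C\mu\tau w^2$. In the second, the Poisson identity for $A$ removes one difference at the cost of a factor $\Lambda^{-1/2}$. That term is therefore bounded by $CN\mu^2\Lambda^{-1/2}\delta\tau w\le C\mu\tau w^2$. This proves (3.5).

**Step 3: second differences.** For $0<t\le m$ we have $\mathbb E(\delta M_t)^4\le C$. Splitting $t$ into $k$ equal parts and applying the Poisson identity to each part gives
$$|f|\le w^2\ \Longrightarrow\ |\nabla^kH_tf|\le C(t\Lambda)^{-k/2}w^2,\qquad 0\le k\le4. \tag{3.6}$$
Also, $\partial_tH_tf(x)=\Lambda\nabla^2H_tf(x-1)$. We compare
$$u_1=\sum_{j=0}^{m-1}H_j\psi_0+H_mu_1\qquad\text{with}\qquad g=\int_0^mH_t\psi_0\,dt+H_mu_1 .$$

By (3.5) and (3.6), $|\partial_t^2H_t\psi_0|\le Ct^{-2}\mu\tau w^2$. The errors of the trapezoidal rule on the intervals $[j,j+1]$, $j\ge1$, are therefore summable. The first interval and the endpoint terms contribute at most $C\mu\tau w^2$. Hence $|u_1-g|\le C\mu\tau w^2$.

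Next,
$$\nabla^2g(x-1)=\Lambda^{-1}(H_m\psi_0-\psi_0)(x)+\nabla^2H_mu_1(x-1).$$
Together with (3.4)–(3.6), this gives $|\nabla^kg|\le C\delta^k\tau w^2$ for $k=0,1,2$.

Take $\chi(x)=g(N)+(x-N)\nabla g(N)$. Then
$$|u(x)-\chi(x)|\le C\tau\big(\mu+\delta^2(x-N)^2\big)w(x)^2 .$$
Since $\delta\ell\le2$ and $(\delta\ell)^2\le2(\mu+\delta^2)$, the first bound of the lemma follows. The second follows from $|u-\chi|\le T+|\chi|$. ∎

### 3.3. Proof of Lemma 3

**The bound on $p_N$.** The Erlang-C formula gives $p_N\le b/N\le\beta\delta$ and $p_N\le\mathbb P(\Pi=N)$. By Stirling's formula,
$$\mathbb P(\Pi=N)\le N^{-1/2}\inf_s\mathbb Ee^{s(\Pi-N)}\le\delta e^{1-\beta},$$
where we took $s=\delta$. This proves the last assertion.

**Cancellation.** Apply the Erlang-C balance equations to $x$ and $(x-N)^2$. They give $\mathbb EI=b$ and $b\,\mathbb EQ=R-\operatorname{Var}I$ under the law of $X^C$. Thinning leaves $I$ unchanged and multiplies $\mathbb EQ$ by $\kappa$.

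Under $\pi^*$, the mean increment $\mu(\mathbb EI-b)$ therefore vanishes. So does the mean of (3.1), which equals $\mu[-2b\,\mathbb EQ+2\kappa(R-\operatorname{Var}I)]$. Since $\mathbb E_{\pi^*}[f(X_1)-f(X_0)]=\sum_xe(x)\nabla f(x)$, both cancellations follow.

**Decomposition.** The Poisson weights $\pi_-$ are reversible for the kernel $n\mapsto n+J_n$. The geometric weights satisfy
$$\sum_{n\in\mathbb Z}\pi_+(n)\mathbb P(n+J=k)=\lambda\pi_+(k),\qquad \lambda=\mathbb Er^{-J}.$$
For later use, let $\nu$ be any law equal to $c_-\pi_-$ on $\{n<N\}$ and to $c_+\pi_+$ on $\{n\ge N\}$. The two facts above give $e_\nu=e_1+e_2$, where
$$e_1(x)=\begin{cases}\displaystyle\sum_{n\ge N}\big[c_-\pi_-(n)\mathbb P(n+J_n\le x)-c_+\pi_+(n)\mathbb P(n+J\le x)\big],&0\le x<N,\\[3mm] \displaystyle\sum_{n<N}\big[c_-\pi_-(n)\mathbb P(n+J_n>x)-c_+\pi_+(n)\mathbb P(n+J>x)\big],&x\ge N,\end{cases} \tag{3.7}$$
and
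$$e_2(x)=c_+(\lambda-1)\mathbf 1_{\{x\ge N\}}\sum_{k>x}\pi_+(k).$$
In the rest of this proof, $c_-=c_+=1$.

**The term $e_2$.** Put $z=r^{-1}-1=\beta\delta/\kappa$ and $s=\mu b/(2\kappa N)$, so that $s<1$ and $s\le\mu z/2$. Then $\Lambda z=2Ns$ and $1-\mu+\mu r=(1-s)/(1+s)$. Hence
$$\log\lambda=-2N(\operatorname{artanh}s-s),\qquad 0\le1-\lambda\le CN\mu^3z^3 .$$
Also $\sum_{k>x}\pi_+(k)\le2p_Nr^{x-N}/z$. Summing the geometric series gives
$$\sum_x|e_2(x)|(1+\delta|x-N|)\le Cp_NN\mu^3(1+z)(z+\delta)\lesssim p_N\mu^2\Lambda\delta .$$

**Moments of the jumps.** Let $\hat J$ have the law of $J$ tilted by $r^{-J}/\lambda$. It is a $\mathrm{Poisson}(\Lambda/r)$ variable minus an independent $\mathrm{Bin}(N,\mu')$ variable, with $\mu r\le\mu'\le\mu$. Thus each $K\in\{J,\hat J\}$ has $|\mathbb EK|\le4\mu b$, and the sum $M$ of its two parts has $\mathbb EM\lesssim\Lambda$. For $j\le5$,
$$\mathbb E\big[K^2(1+|K|/\ell)^j\big]\lesssim\Lambda,\qquad \mathbb E\big[|K|^3(|K|-1)(1+|K|/\ell)^j\big]\lesssim\Lambda^2. \tag{3.8}$$
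For $\Lambda\ge1$, this follows from Rosenthal's inequality. For $\Lambda<1$, use $|K|\le M$ and expand in factorial moments of $M$, the $k$th of which is at most $(\mathbb EM)^k$.

We now split each summand of (3.7) in two. The first part replaces the weight $\pi_+$ by $\pi_-$, with the jump $J$ fixed. The second replaces $J$ by $J_n$, with the weight $\pi_-$ fixed.

**Changing the weight.** We have
$$1\le\frac N{N-\mu R/2}\le1+\mu,\qquad 1-\mu\beta\delta\le\frac{rN}R\le1 .$$
Writing the factorials in (1.4) as products gives, for $y=|n-N|$,
$$|\pi_-(n)-\pi_+(n)|\lesssim p_N(1\vee r^{n-N})\,\varepsilon(y),\qquad \varepsilon(y)=\mu(1+\delta y)+\delta^2y(y+1).$$
Given $J$, at most $J^2$ pairs $(n,x)$ contribute to (3.7). Each has $y\le|J|-1$ and $|x-N|\le|J|$. When $n<N$, we also have $r^{n-N}\le r^{-J}$, and we pass to $\hat J$ using $\lambda\le1$. By (3.8), the contribution to $\sum_x|e_1(x)|W(x-N)$ is
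$$\lesssim p_N\sum_{K\in\{J,\hat J\}}\mathbb E\big[K^2W(K)\,\varepsilon(|K|-1);K\ne0\big]\lesssim p_N(\mu\Lambda+\delta^2\Lambda^2)=2p_N\mu\Lambda .$$

**Changing the jump.** Let $S_y$ be the partial sums of $\mathrm{Bernoulli}(1-\mu)$ variables independent of $J$. For $n=N+y$, we may take $n+J_n=N+J+S_y$. We need the bound
$$\sum_{y\ge0}\pi_-(N+y)(1+y)^j\,\mathbb P(S_y<i)\le Cp_N(i+\sqrt\Lambda)^{j+1},\qquad i\ge1,\ j\le4. \tag{3.9}$$
For $\mu\le1/2$, use $\pi_-(N+y)\le p_N$ and note that $\#\{y:S_y<i\}$ is a sum of $i$ geometric variables, each with mean at most 2. For $\mu>1/2$, use $R\le2\Lambda$ and
$$\pi_-(N+y)\le p_N\prod_{l=1}^y(1+l\delta^2)^{-1}\le Cp_Ne^{-\delta y/2}. \tag{3.10}$$

Consider first $x<N$ and $n=N+y$. The two jumps differ by $y-S_y$, and $\mathbb E[y-S_y;S_y<i]=\mu y\,\mathbb P(S_{y-1}<i)$. The contribution is thus at most
$$\mu\sum_{y\ge1}y\,\pi_-(N+y)\,\mathbb E\big[W(J);S_{y-1}<-J\big]. \tag{3.11}$$

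For $x\ge N$ and $n<N$, write $J=J_n-B$, where $B\sim\mathrm{Bin}(N-n,\mu)$ is independent of $J_n$. The contribution is at most
$$\mu\sum_{n<N}(N-n)\pi_-(n)\,\mathbb E\big[W(n+J_n-N);n+J_n>N\big]=\mu\sum_{y\ge1}\pi_-(N+y)W(y)\,\mathbb E(J+S_y)^-, \tag{3.12}$$
where the equality is reversibility.

Note that $(J+S_y)^-\le|J|\mathbf 1_{\{S_y<-J\}}$. By (3.9) and (3.8), both (3.11) and (3.12) are at most
$$C\mu p_N\,\mathbb E\big[(|J|+\sqrt\Lambda)^2W(J);J\ne0\big]\lesssim p_N\mu\Lambda .$$
This completes the proof. ∎

### 3.4. Proof of Lemma 4

We begin with some facts about $Y_\infty$. We have $1/2\le v(x)\le(2+|x|+x^2)/2$. Hence
$$e^{-x^2}\le q(x)\le\frac C{1+x^2}\qquad (x\le\beta). \tag{3.13}$$
It follows that $S=\int_{-\infty}^\beta q/v+q(\beta)/\beta$ is of exact order $1/(\beta\wedge1)$.

Since $q'=-\bar xq/v$, integration by parts gives, for Lipschitz $g$,
$$\mathbb E\big[v(Y_\infty)g'(Y_\infty)-\bar Y_\infty g(Y_\infty)\big]=0. \tag{3.14}$$
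In particular, $\mathbb E\bar Y_\infty=0$ and $\mathbb E\bar Y_\infty^2=S^{-1}\int_{-\infty}^\beta q$. Also $\mathbb E|\bar Y_\infty|=2/S$. Therefore
$$\mathbb P(Y_\infty<\beta)+\mathbb E|\bar Y_\infty|+\mathbb E\bar Y_\infty^2\le C(\beta\wedge1). \tag{3.15}$$
Finally, the definition of $v$ gives
$$|v(x)-v_0(x)|\le\mu\mathbf 1_{\{x<\beta\}}+\delta|\bar x|+\mu\bar x^2. \tag{3.16}$$

**(a)** Let $Y^0$ have density proportional to $\exp(-\int_0^x\bar y\,dy)$. Theorem 1 of [5] states that $d_W(\tilde X^C,Y^0)\le205\delta$ whenever $1\le R<N$. The map $\Theta(x)=\bar x+\kappa(x-\beta)^+$ is 1-Lipschitz, and $\Theta(Y^0)$ has the law of $Y^*$.

It remains to compare $\Theta(\tilde X^C)$ with $\tilde X^*$. Their laws agree below $\beta$. Conditionally on being at least $\beta$, each is $\beta$ plus a scaled geometric variable, and the two means are equal. A geometric variable with mean $a$ has the law of $\lfloor E/\log(1+1/a)\rfloor$, with $E$ standard exponential, and this is within $L^1$ distance 2 of $aE$. Thus $d_W(\Theta(\tilde X^C),\tilde X^*)\le4\delta$.

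**(b)** Let $h$ be 1-Lipschitz. Let $g$ be the continuous solution of polynomial growth of
$$v_0g'-\bar xg=\mathbb Eh(Y^*)-h .$$
For $x\ge\beta$,
$$g(x)=\int_0^\infty\kappa^{-1}e^{-\beta s/\kappa}\big(h(x+s)-\mathbb Eh(Y^*)\big)\,ds,$$
so $|g'|\le1/\beta$ there.

For $x\le\beta$ we have $g=g_1+k\Psi$, where $k$ is a constant, $g_1$ is the bounded solution of $g_1'-xg_1=\mathbb Eh(\xi)-h$, and
$$\Psi(x)=\frac{\Phi(x)}{\phi(x)}=\int_0^\infty e^{xs-s^2/2}\,ds .$$
The classical Stein bound gives $|g_1'|\le1$ [7, Lemma 2.4]. The function $\Psi'$ is positive and increasing, and $g'(\beta-)=\kappa g'(\beta+)$. Hence $|k|\Psi'(\beta)\le1+1/\beta$, and $|g'|\le2+1/\beta$ everywhere.

By (3.14), $\mathbb Eh(Y^*)-\mathbb Eh(Y_\infty)=\mathbb E[(v_0-v)g'](Y_\infty)$. Now apply (3.15) and (3.16).

**(c)** Let $h$ be the distance to the lattice $\delta(\mathbb Z-R)$, so that $\mathbb Eh(\tilde X_\infty)=0$. By (3.15), $\mathbb P(|\bar Y_\infty|\le K)\ge1/2$ for an absolute constant $K$. We have $|(\log p)'|=|\bar x+v'|/v\le1+4|\bar x|$. So $p$ varies by a bounded factor on every lattice cell meeting $\{|\bar x|\le K\}$. This gives $\mathbb Eh(Y_\infty)\ge c\delta$. ∎

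### 3.5. Proof of Lemma 5

Put $c_0=\sqrt{\pi/2}$ and $\kappa_*=1-\mu_*/2$. If $\mu_*=0$, then by (2.3) it suffices to bound $d_W(Y^*,Y_\infty)/\mu$ from below. In that case, for $x<0$,
$$\frac{1-v(x)}\mu\to\frac{1-x^2}2,\qquad \frac{q(x)}{v(x)}\to e^{-x^2/2}. \tag{3.17}$$
If $\mu_*>0$, then for $x<0$,
$$\frac{q(x)}{v(x)}\to\frac1{\kappa_*}\Big(1+\frac{\mu_*x^2}{2\kappa_*}\Big)^{-1-1/\mu_*}. \tag{3.18}$$

**Case 1: $\beta_*>0$, $\mu_*>0$.** Comparison with the infinite-server chain shows that $X_\infty$ stochastically dominates $\Pi$. Thus, for $K>0$,
$$\mathbb E(\tilde X_\infty+K)^-\le\mathbb Ee^{-\delta(\Pi-R)-K}\le e^{1/2-K}.$$
Since $S$ stays bounded, (3.18) and Fatou's lemma give a lower bound on $\liminf\mathbb E(Y_\infty+K)^-$ that decays only polynomially in $K$. A large fixed $K$ separates the two laws.

**Case 2: $\beta_*>0$, $\mu_*=0$.** Fix $g\in C_c^\infty(-\infty,0)$ with $\int(1-x^2)e^{-x^2/2}g'(x)\,dx\ne0$. The function $h=g'-xg$ is Lipschitz and $\mathbb Eh(Y^*)=0$. By (3.14), $\mathbb Eh(Y_\infty)=\mathbb E[(1-v)g'](Y_\infty)$. The limits (3.17) are uniform on the support of $g$, so $S\,\mathbb Eh(Y_\infty)/\mu$ has a nonzero limit. Again $S$ stays bounded, which settles this case.

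When $\beta_*=0$, we compare means. Let $L=q(\beta)^{-1}\int_{-\infty}^\beta q/v$. We have $\mathbb E\bar Y_\infty=0$, and the tail of $Y_\infty$ beyond $\beta$ is exponential. The same holds for $Y^*$. Hence
$$\mathbb EY_\infty=\frac{v(\beta)}{\beta(1+\beta L)},\qquad \mathbb EY^*=\frac{\kappa}{\beta(1+\beta\Psi(\beta))},\qquad \frac{v(\beta)-\kappa}{\beta}=O(\delta+\mu\beta)=o(\mu). \tag{3.19}$$

**Case 3: $\beta_*=0$, $\mu_*=0$.** Integrating $(\Psi q)'$ and using $\Psi'=1+x\Psi$ gives
$$L-\Psi(\beta)=\frac1{q(\beta)}\int_{-\infty}^\beta(1-v)\Psi'\,\frac qv\,dx .$$
We have $\Psi'(x)\le C/(1+x^2)$ for $x\le1$. So (3.13), (3.16) and (3.17) permit dominated convergence:
$$\frac{L-\Psi(\beta)}\mu\to c_0\int_0^\infty(1-y^2)\,\mathbb E(\xi-y)^+\,dy=c_0\Big(\frac14-\frac18\Big).$$
By (3.19), $(\mathbb EY^*-\mathbb EY_\infty)/\mu\to c_0/8>0$.

**Case 4: $\beta_*=0$, $\mu_*>0$.** Here (2.3) is too weak. We use instead the following one-sided estimate, proved in Appendix A.

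**Lemma 6.** *Suppose $\delta\to0$, $\beta\to0$ and $\mu\to\mu_*\in(0,1]$. Define $\vartheta\in(0,\pi/2]$ by $\cos\vartheta=1-\mu_*$, and let $\omega=3/(1+\vartheta\cot(\vartheta/2))$. Then*
$$\liminf\big(\mathbb E\tilde X_\infty-\kappa/\beta\big)\ge-\kappa_*c_0\,\omega .$$

By (3.13), (3.18) and a beta integral,
$$L\to\frac{c_0\,G(1/\mu_*)}{\sqrt{\kappa_*}},\qquad G(x)=\frac{\sqrt x\,\Gamma(x+1/2)}{\Gamma(x+1)} .$$
By (3.19), $\mathbb EY_\infty-\kappa/\beta\to-\kappa_*\lim L$. It therefore suffices to prove $G(1/\mu_*)/\sqrt{\kappa_*}>\omega$.

We have $G(x)\to1$ as $x\to\infty$, and
$$\log\frac{G(x+1)}{G(x)}=\frac12\log\Big(1+\frac1{4x(x+1)}\Big)\le\frac1{8x}-\frac1{8(x+1)} .$$
Telescoping gives $G(x)\ge1-1/(8x)$. With $s=\mu_*/2=\sin^2(\vartheta/2)\in(0,1/2]$, we obtain
$$\begin{aligned}\frac{3G(1/\mu_*)}{\omega\sqrt{\kappa_*}}&\ge\Big(1-\frac s4\Big)\Big(\frac1{\sqrt{1-s}}+\frac{2\arcsin\sqrt s}{\sqrt s}\Big)\\&\ge\Big(1-\frac s4\Big)\Big(3+\frac{5s}6+\frac{3s^2}8\Big)=3+\frac s{12}+\frac{s^2}6-\frac{3s^3}{32}>3 .\end{aligned}$$
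This settles the last case. ∎

## 4. Numerical results

The table compares expected queue lengths for $N=18$ and $R=16.2$. The exact and diffusion values are quoted from [10]. The last row is $\kappa$ times the Erlang-C value $5.132$.

| $1/\mu$ | 2 | 3 | 5 | 10 |
|---|---|---|---|---|
| Exact | 3.88 | 4.29 | 4.63 | 4.88 |
| From $Y_\infty$ | 3.76 | 4.22 | 4.59 | 4.87 |
| From $X^*$ | 3.85 | 4.28 | 4.62 | 4.88 |

The larger experiments in [10] show the linear dependence on $\mu$ found in Theorem 1. For $N=3919$ and $R=3856.93$, the reported scaled errors are $0.92\%$, $0.35\%$, $0.13\%$ and $0.05\%$ at $\mu\approx0.189$, $0.067$, $0.024$ and $0.008$. Each is roughly $0.05\mu$.

## 5. Conclusion

The Wasserstein error of the state-dependent diffusion approximation has exact order $\mu+R^{-1/2}$, uniformly in the load. The thinned Erlang-C distribution has error at most of order $\mu^2+\mu/R$.

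We have not computed the constants, and the lower constant in Theorem 1 comes from a compactness argument. We also do not claim that Theorem 2 is optimal. Our proofs use the Poisson form of the arrivals, so general arrival laws and non-geometric lengths of stay are not covered.

## Appendix A. Proof of Lemma 6

We apply (2.2) with $h(x)=x$, for which $u=T$. The trial law $\nu$ is chosen so that its limiting residual has nonnegative integral against every nonnegative nondecreasing function.

**The trial law.** Let $\epsilon=\mathbb P(X^C<N)$. We have
$$p_N=(1-\epsilon)\frac bN,\qquad \frac{\delta\epsilon}{p_N}=\frac{\delta\,\mathbb P(\Pi<N)}{\mathbb P(\Pi=N)}\to c_0 .$$
Hence $\epsilon/\beta\to c_0$ and $p_N/(\delta\beta)\to1$.

Take $\nu$ as in (3.7), with $c_-=\omega$ and $c_+=(1-\omega\epsilon)/(1-\epsilon)\to1$. Its scaled mean is
$$\beta+(1-\omega\epsilon)\frac\kappa\beta-\omega\beta=\frac\kappa\beta-\kappa_*c_0\omega+o(1).$$
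Lemmas 1 and 3 give $\delta\sum_x|e_2(x)|T(x)\le C\delta$. It therefore remains to prove
$$\liminf\ \delta\sum_xe_1(x)T(x)\ge0. \tag{A.1}$$

**The limiting residual.** In (3.7), write $x=N+\lfloor y/\delta\rfloor$ and $n=N+s/\delta$. Then
$$\frac{\pi_-(n)}{p_N}\to e^{-s^2/2},\qquad \frac{\pi_+(n)}{p_N}\to\frac1{\kappa_*}.$$
Also $\delta J_n$ converges in law to a normal variable with mean $-\mu_*s$ and variance $\sigma^2$, where $\sigma=\sin\vartheta$.

Every summand in (3.7) is at most $Cp_Ne^{-|s|/2-|y|}$ in absolute value. This follows from (3.2), (3.10), the stochastic monotonicity of $n+J_n$ in $n$, and the following bounds for $s<0$, which come from (1.4):
$$\pi_-(n)\le Cp_Ne^{-|s|},\qquad \pi_+(n)\le2p_Ne^{2|s|}.$$

Set $e_1=T=0$ on the negative integers. By dominated convergence, $\beta^{-1}e_1(N+\lfloor y/\delta\rfloor)$ converges in $L^1((1+|y|)\,dy)$. The two lines of (3.7) show that the limit $f$ is even and that, for $y\ge0$,
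$$f(y)=\int_0^\infty\Big[\omega e^{-s^2/2}\,\bar\Phi\Big(\frac{y+s\cos\vartheta}\sigma\Big)-\frac1{\kappa_*}\bar\Phi\Big(\frac{y+s}\sigma\Big)\Big]ds .$$

The functions $\beta T(N+\lfloor y/\delta\rfloor)$ are nonnegative and nondecreasing. By Lemma 1, they are bounded by a fixed multiple of $1+|y|$. So (A.1) follows once we show that
$$F(y):=\int_y^\infty f(t)\,dt\ge0\qquad\text{for all }y\in\mathbb R. \tag{A.2}$$

**Proof of (A.2).** Gaussian integration gives
$$f(0)=\frac{\omega\vartheta-\sigma/\kappa_*}{\sqrt{2\pi}},\qquad F(0)=\frac{\mu_*(\omega-1)}2 .$$
We have $\sigma^2=2\mu_*\kappa_*$ and $\sigma/\mu_*=\cot(\vartheta/2)$, and $\vartheta\cot(\vartheta/2)<2$. The definition of $\omega$ therefore gives
$$F(0)=-c_0\sigma f(0)>0. \tag{A.3}$$

By Fubini's theorem, for $y\ge0$,
$$f(y)=\int_0^\infty\frac1\sigma\,\phi\Big(\frac{y+t}\sigma\Big)\varphi(t)\,dt,\qquad \varphi(t)=\omega\int_0^{t/\cos\vartheta}e^{-s^2/2}\,ds-\frac t{\kappa_*},$$
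where the upper limit is $\infty$ if $\cos\vartheta=0$. The function $\varphi$ is concave, with $\varphi(0+)\ge0$ and $\varphi(\infty)=-\infty$. Hence, for some $t_0\ge0$, it is nonnegative before $t_0$ and nonpositive after $t_0$.

For $y\ge0$, log-concavity shows that both $\bar\Phi((y+t)/\sigma)/\bar\Phi(t/\sigma)$ and $\phi((y+t)/\sigma)/\phi(t/\sigma)$ are nonincreasing in $t$. Comparing each ratio with its value at $t_0$ gives
$$F(y)\ge\frac{\bar\Phi((y+t_0)/\sigma)}{\bar\Phi(t_0/\sigma)}\,F(0)\ge0$$
and
$$f(y)\ge e^{-(y^2+2yt_0)/(2\sigma^2)}f(0)\ge e^{-y^2/(2\sigma^2)}f(0),$$
where the last step uses $f(0)<0$.

Finally, for $y<0$, the evenness of $f$ and (A.3) give
$$F(y)=F(0)+\int_0^{|y|}f(t)\,dt\ge F(0)+c_0\sigma f(0)=0 .$$
This proves (A.2), and with it Lemma 6. ∎
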